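\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Factorial Schur Functions and Exterior Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\footnotesize \textbf{Abstract}.
Bump, McNamara and Nakasuji proved that the partition function of a certain
six-vertex model is a factorial Schur function multiplied by a deformed Weyl
denominator. We give a short direct proof. We place an explicit vector on each
edge of the lattice, in such a way that two linear relations hold at each
vertex. Taking exterior products shows that the partition function is the ratio
of two determinants, formed from the vectors on the top and right boundaries.
The first is the numerator in the definition of the factorial Schur function,
and the second is triangular. The same argument applies when there are more
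row and column parameters.}

\section{Introduction}

The \emph{factorial Schur function} $s_\lambda(z|\alpha)$ is obtained from the
Schur polynomial, written as a ratio of alternants, by replacing each power
$z^r$ with $(z+\alpha_1)\cdots(z+\alpha_r)$. Biedenharn and Louck~\cite{BL}
studied a special case, and arbitrary shifts $\alpha_j$ were introduced by
Macdonald~\cite{Mac} and by Goulden and Greene~\cite{GG}.

Tokuyama~\cite{Tok} expressed the product of a Schur polynomial and
$\prod_{i<j}(tz_j+z_i)$ as a sum over strict Gelfand-Tsetlin patterns. Hamel and
King~\cite{HK07} and Brubaker, Bump and Friedberg~\cite{BBF} treated this sum as
a partition function of the six-vertex model. Bump, McNamara and
Nakasuji~\cite[Theorem~1]{BMN} then attached the shifts to the columns of the
model and proved that
\begin{equation}\label{main}
Z(\mathfrak{S}^\Gamma_{\lambda,t})
=\Bigl[\prod_{i<j}(tz_j+z_i)\Bigr]\,s_\lambda(z|\alpha).
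\end{equation}
Their formula contains Tokuyama's, and as $t\to\infty$ it gives the formula of
Lascoux~\cite{Las} and McNamara~\cite{McN}.

Several proofs of (\ref{main}) are known. The original one obtains a symmetry
from the Yang-Baxter equation, uses divisibility and a degree count to reduce to
$t=-1$, and then enumerates the states that remain. Hamel and
King~\cite{HK15} pass to primed shifted tableaux and nonintersecting paths, and
factor the resulting determinant by repeated row operations. Motegi~\cite{Mot}
shows that both sides of a more general identity have a list of characterizing
properties, following Izergin and Korepin. Aggarwal, Borodin, Petrov and
Wheeler~\cite{ABPW} prove a generalization by the algebraic Bethe ansatz.
Further treatments of such models are due to Naprienko~\cite{Nap}, using refined
Yang-Baxter equations and lattice paths, and to Bump, Hardt and
Scrimshaw~\cite{BHS}, using vertex operators.

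Our purpose is to give a simpler proof of (\ref{main}), which is
Theorem~\ref{tok} below. We label the edges of the lattice by the explicit
vectors (\ref{labels}). All that must be checked at a vertex is that
\[
x+\alpha=(x-z)+(z+\alpha),\qquad tx+z=t(x-z)+(t+1)z .
\]
One pass across the lattice then gives (\ref{main}), with its sign, for all $t$
at once. We need no Yang-Baxter equation, no symmetry or degree argument, and no
bijection with patterns, tableaux or paths. The only determinants that we
evaluate are a triangular one and Vandermonde's.

The general principle that we use is old. Proposition~\ref{sweep} is an
exterior algebra form of the Lindstr\"om-Gessel-Viennot lemma~\cite{Lin,GV} for
the free-fermionic six-vertex model; for that lemma see Brak and
Owczarek~\cite{BO} and Naprienko~\cite[Proposition~A.2]{Nap}. The proof of Hamel
and King~\cite{HK15} rests on the same principle and is the closest to ours.
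Free-fermionic weights are described by minors in Kenyon and
Ovenhouse~\cite{KO}, and edge vectors with linear relations at the vertices are
used for planar networks by Abenda and Grinevich~\cite{AG}. Our vectors are
one-particle waves of the kind familiar from the Bethe ansatz. What we add, and
have not found elsewhere, is the observation that these particular vectors make
both boundary determinants visible by inspection. The path sums never have to be
written down, and no determinant has to be factored.

Sections~\ref{local}--\ref{proofsec} contain the whole proof, and depend on none
of the works just cited. Section~\ref{more} applies the argument to more
general weights.

\section{Edge Vectors}\label{local}

We begin by recalling the six-vertex model. Take a rectangular lattice in which
each vertex $v$ has four edges, named by the points of the compass:
\[
\begin{array}{ccc} & N & \\ W & v & E\\ & S & \end{array}
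\]
Each edge is to carry a \emph{spin}, $+$ or $-$. The vertex has six
\emph{Boltzmann weights}, lying in a field $K$, and the spins around it select
one of them as follows.
\begin{equation}\label{six}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\text{edges with spin $-$} & \text{none} & W,N,S,E & N,S & W,E & W,S & N,E\\
\hline
\text{weight} & a_1 & a_2 & b_1 & b_2 & c_1 & c_2\\
\hline
\end{array}
\end{equation}
The other ten configurations have weight zero. We write $\beta(v)$ for the
selected weight. In each of the six configurations, the pair $W,N$ carries as
many $-$ spins as the pair $S,E$. The vertex is \emph{free-fermionic} if
$a_1a_2+b_1b_2=c_1c_2$.

Suppose that each edge $e$ is labeled by a column vector $u(e)\in K^n$, which
does not depend on the spins. We call the labeling \emph{compatible} at $v$ if
\begin{equation}\label{compat}
u(W)=c_1\,u(S)+b_2\,u(E),\qquad u(N)=b_1\,u(S)+c_2\,u(E).
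\end{equation}
Given an ordered list $C$ of edges with spins, let $[C]$ be the exterior product
of the vectors $u(e)$ over those $e$ in $C$ that have spin $-$, taken in the
order of the list. An empty product is $1$.

\begin{lemma}\label{onevertex}
Let $v$ be free-fermionic with $a_1=1$, and let the labeling be compatible
at~$v$. For any spins on $W$ and $N$,
\[
[W,N]=\sum \beta(v)\,[S,E],
\]
where the sum is over the spins on $S$ and $E$.
\end{lemma}

\begin{proof}
If $W$ and $N$ are both $+$, this says $1=a_1$. If exactly one is $-$, it is one
of the relations (\ref{compat}). If both are $-$, then (\ref{compat}) gives
\[
u(W)\wedge u(N)=(c_1c_2-b_1b_2)\,u(S)\wedge u(E)=a_2\,u(S)\wedge u(E).\qedhere
\]
\end{proof}

\section{Boundary Conditions}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition, possibly with zero
parts. Put $\delta=(n-1,\dots,1,0)$ and $\mu_k=\lambda_k+n-k+1$. As
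in~\cite{BMN}, the lattice has $n$ rows, numbered from top to bottom, and
$M=n+\lambda_1$ columns, numbered \emph{from right to left}. The boundary spins
are $-$ on all the right edges and on the top edges of columns
$\mu_1>\dots>\mu_n$, and are $+$ everywhere else. A \emph{state} is a choice of
spins on the interior edges. The \emph{partition function} $Z$ is the sum of
$\prod_v\beta(v)$ over all states.

Let $T_j$ be the top boundary edge of column $j$, and let $R_i$ be the right
boundary edge of row $i$.

\begin{proposition}\label{sweep}
Suppose that every vertex is free-fermionic with $a_1=1$. Suppose that the
labeling $u$ is compatible at every vertex and is zero on the bottom boundary.
Then
\[
\det\bigl(u(T_{\mu_1}),\dots,u(T_{\mu_n})\bigr)
=Z\cdot\det\bigl(u(R_n),\dots,u(R_1)\bigr).
\]
\end{proposition}

\begin{proof}
For $1\leqslant i\leqslant n+1$, let $C_i$ be the following list: the left
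boundary edges of rows $n,\dots,i$; then the vertical edges just above row $i$,
from left to right; then $R_{i-1},\dots,R_1$. Here the edges above row $n+1$ are
those of the bottom boundary.

Start with $C_i$ and visit the vertices of row $i$ from left to right, at each
one replacing $W,N$ in the list by $S,E$. When we reach a vertex, its edges
$W,N$ are consecutive in the list, because the $E$ of one vertex is the $W$ of
the next. At the end of the row the list has become $C_{i+1}$.

Give the edges of $C_1$ their boundary spins, and apply Lemma~\ref{onevertex} at
each of these replacements, for $i=1,\dots,n$. Every edge outside $C_1$ is the
$S$ or $E$ edge of exactly one vertex, so we obtain
\[
[C_1]=\sum\Bigl(\prod_v\beta(v)\Bigr)[C_{n+1}],
\]
summed over all spins on the edges outside $C_1$. A term with a $-$ on the
bottom boundary vanishes, since $u$ is zero there. In a term of nonzero weight,
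each replacement preserves the number of $-$ spins in the list, which is $n$.
Hence in every surviving term all of $R_1,\dots,R_n$ have spin $-$, and the sum
reduces to a sum over states. That is,
\[
u(T_{\mu_1})\wedge\dots\wedge u(T_{\mu_n})=Z\cdot u(R_n)\wedge\dots\wedge u(R_1)
\]
in $\bigwedge^nK^n$, which is the assertion.
\end{proof}

\section{The Factorial Tokuyama Formula}\label{proofsec}

Let $z_1,\dots,z_n$, $\alpha_1,\alpha_2,\dots$ and $t$ be indeterminates, and
let $K$ be the field of rational functions in them over $\mathbb{Q}$. Write
$(x|\alpha)^r=(x+\alpha_1)\cdots(x+\alpha_r)$. The factorial Schur function is
defined by
\[
s_\lambda(z|\alpha)=\frac{A_{\lambda+\delta}(z|\alpha)}{A_\delta(z|\alpha)},
\qquad
A_\nu(z|\alpha)=\det\bigl((z_m|\alpha)^{\nu_k}\bigr)_{1\leqslant m,k\leqslant n}.
\]
Since $(x|\alpha)^r$ is monic of degree $r$, column operations turn $A_\delta$
into the Vandermonde determinant $\prod_{i<j}(z_i-z_j)$. This divides the
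alternating polynomial $A_{\lambda+\delta}$, so $s_\lambda(z|\alpha)$ is a
polynomial.

The system $\mathfrak{S}^\Gamma_{\lambda,t}$ of~\cite{BMN} has the boundary
conditions of the last section, and the following weights at the vertex $(i,j)$
in row $i$ and column $j$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
a_1 & a_2 & b_1 & b_2 & c_1 & c_2\\
\hline
1 & z_i-t\alpha_j & t & z_i+\alpha_j & (t+1)z_i & 1\\
\hline
\end{array}
\]
These are free-fermionic, since $(z_i-t\alpha_j)+t(z_i+\alpha_j)=(t+1)z_i$.

We will specify a vector in $K^n$ by giving a rational function $f(x)$; the
vector meant is the column with entries $f(z_1),\dots,f(z_n)$. Let
\begin{align*}
g_i(x)&=\prod_{k<i}\frac{x-z_k}{tx+z_k} &&(1\leqslant i\leqslant n+1),\\
h_i(x)&=\frac{(t+1)z_i}{tx+z_i}\,g_i(x) &&(1\leqslant i\leqslant n).
\end{align*}
No denominator vanishes at $x=z_m$, because $t$ is an indeterminate. Label the
edges of the vertex $(i,j)$ by
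\begin{equation}\label{labels}
\begin{aligned}
u(W)&=(x|\alpha)^{j}\,h_i(x), &\qquad u(N)&=(x|\alpha)^{j-1}g_i(x),\\
u(E)&=(x|\alpha)^{j-1}h_i(x), &\qquad u(S)&=(x|\alpha)^{j-1}g_{i+1}(x).
\end{aligned}
\end{equation}
An interior edge gets the same label from both of its endpoints, since the $S$
of $(i,j)$ is the $N$ of $(i+1,j)$, and the $E$ of $(i,j)$ is the $W$ of
$(i,j-1)$.

\begin{lemma}\label{check}
The labeling (\ref{labels}) is compatible at every vertex.
\end{lemma}

\begin{proof}
Apart from the common factor $(x|\alpha)^{j-1}g_i(x)/(tx+z_i)$, the labels of
$W,N,S,E$ are respectively
\[
(t+1)z_i\,(x+\alpha_j),\qquad tx+z_i,\qquad x-z_i,\qquad (t+1)z_i .
\]
So the first relation in (\ref{compat}) is $(t+1)z_i$ times the identity
$x+\alpha_j=(x-z_i)+(z_i+\alpha_j)$, and the second is
$tx+z_i=t(x-z_i)+(t+1)z_i$.
\end{proof}

\begin{theorem}[Bump, McNamara and Nakasuji]\label{tok}
For every partition $\lambda$ with at most $n$ parts,
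\[
Z(\mathfrak{S}^\Gamma_{\lambda,t})
=\Bigl[\prod_{i<j}(tz_j+z_i)\Bigr]\,s_\lambda(z|\alpha).
\]
\end{theorem}

\begin{proof}
The labels on the bottom boundary are zero, because $g_{n+1}$ vanishes at
$z_1,\dots,z_n$. By Lemma~\ref{check} we may therefore apply
Proposition~\ref{sweep}.

On the top boundary $g_1=1$, so $u(T_j)=(x|\alpha)^{j-1}$. As
$\mu_k-1=(\lambda+\delta)_k$, the determinant of the top labels is
$A_{\lambda+\delta}(z|\alpha)$.

On the right boundary $u(R_j)=h_j$. We have $h_j(z_m)=0$ for $m<j$, and
$h_j(z_j)=g_j(z_j)$. Thus the matrix with columns $h_1,\dots,h_n$ is triangular,
and
\begin{equation}\label{tri}
\det(h_n,\dots,h_1)=(-1)^{n(n-1)/2}\prod_{j=1}^n g_j(z_j)
=\prod_{i<j}\frac{z_i-z_j}{tz_j+z_i}.
\end{equation}
Proposition~\ref{sweep} now reads
\[
A_{\lambda+\delta}(z|\alpha)=Z(\mathfrak{S}^\Gamma_{\lambda,t})\,
\frac{A_\delta(z|\alpha)}{\prod_{i<j}(tz_j+z_i)},
\]
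which is the theorem.
\end{proof}

Both sides of the theorem are polynomials. It therefore holds for all complex
values of the parameters, including $t=-1$ and coincident $z_i$.

For example, take $n=2$ and $\lambda=(1,0)$, so that $\mu=(3,1)$. There are
three states of nonzero weight, with the $-$ spin between the two rows in
column $3$, $2$ or $1$. They give
\[
Z=t(z_2+\alpha_1)(z_2+\alpha_2)+(t+1)z_1(z_2+\alpha_1)
+(z_1+\alpha_2)(z_1-t\alpha_1).
\]
The top determinant is $(z_1-z_2)(z_1+z_2+\alpha_1+\alpha_2)$ and the right one
is $(z_1-z_2)/(tz_2+z_1)$. Their ratio is
$(tz_2+z_1)(z_1+z_2+\alpha_1+\alpha_2)$, which agrees with this sum.

The labels were not found by guessing. If we ask that crossing column $j$ from
right to left multiply a horizontal label by $x+\alpha_j$, then the two
relations (\ref{compat}) determine the ratios of all four labels at a vertex.
Requiring $u(T_1)=1$ then gives (\ref{labels}). The choice of the points
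$x=z_1,\dots,z_n$ is what makes the bottom labels vanish and the right ones
triangular.

\section{Further Parameters}\label{more}

Nothing in the argument requires $t$ to be the same in each row, and the columns
can carry a second parameter. Adjoin indeterminates $t_i$, $w_i$ and $\gamma_j$
to $K$, keep the boundary conditions, and use the following weights at $(i,j)$.
\begin{equation}\label{general}
\begin{array}{|c|c|c|c|c|c|}
\hline
a_1 & a_2 & b_1 & b_2 & c_1 & c_2\\
\hline
1+\gamma_jz_i & w_i-t_i\alpha_j & t_i-\gamma_jw_i & z_i+\alpha_j &
t_iz_i+w_i & 1-\alpha_j\gamma_j\\
\hline
\end{array}
\end{equation}
Expanding shows that they are free-fermionic. For $t_i=t$, $w_i=z_i$ and
$\gamma_j=0$ they are the weights of Section~\ref{proofsec}, and for $t_i=1$
they are those of Naprienko~\cite{Nap}, up to notation. We claim no novelty for
the next statement, which is found in other parametrizations
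in~\cite{Mot,ABPW,Nap}. Put
\[
F_j(x)=(1-\alpha_j\gamma_j)\,(x|\alpha)^{j-1}\prod_{l=j+1}^{M}(1+\gamma_lx).
\]

\begin{theorem}
The partition function with the weights (\ref{general}) is
\[
Z=\Bigl[\prod_{i<j}\frac{t_iz_j+w_i}{z_i-z_j}\Bigr]
\det\bigl(F_{\mu_k}(z_m)\bigr)_{1\leqslant m,k\leqslant n}.
\]
\end{theorem}

\begin{proof}
Divide the six weights at each vertex by $a_1$. They remain free-fermionic, and
$Z$ is divided by $D=\prod_{i,j}(1+\gamma_jz_i)$. Now let
\[
p_j=\prod_{l\leqslant j}\frac{x+\alpha_l}{1+\gamma_lx},\qquad
q_j=\frac{1-\alpha_j\gamma_j}{1+\gamma_jx}\,p_{j-1},
\]
\[
g_i=\prod_{k<i}\frac{x-z_k}{t_kx+w_k},\qquad
h_i=\frac{t_iz_i+w_i}{t_ix+w_i}\,g_i,
\]
and label the edges $W,N,S,E$ of $(i,j)$ by $p_jh_i$, $q_jg_i$, $q_jg_{i+1}$,
$p_{j-1}h_i$. Up to a common factor these are
\[
c_1(x+\alpha_j),\qquad c_2(t_ix+w_i),\qquad c_2(x-z_i),\qquad c_1(1+\gamma_jx),
\]
with $c_1,c_2$ as in (\ref{general}). Compatibility with the divided weights
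therefore follows from the identities
\begin{align*}
(1+\gamma_jz_i)(x+\alpha_j)
&=(1-\alpha_j\gamma_j)(x-z_i)+(z_i+\alpha_j)(1+\gamma_jx),\\
(1+\gamma_jz_i)(t_ix+w_i)
&=(t_i-\gamma_jw_i)(x-z_i)+(t_iz_i+w_i)(1+\gamma_jx).
\end{align*}
The bottom labels vanish as before, and as in (\ref{tri}) the right determinant
is $\prod_{i<j}(z_i-z_j)/(t_iz_j+w_i)$. The top labels are
$q_j=F_j(x)/\prod_{l=1}^M(1+\gamma_lx)$, so the top determinant is
$D^{-1}\det\bigl(F_{\mu_k}(z_m)\bigr)$. Apply Proposition~\ref{sweep} and
multiply by $D$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AG} S.~Abenda and P.~G. Grinevich, Edge vectors on plabic networks in
the disk and amalgamation of totally non-negative Grassmannians,
arXiv:1908.07437.

\bibitem{ABPW} A.~Aggarwal, A.~Borodin, L.~Petrov and M.~Wheeler, Free fermion
six vertex model: symmetric functions and random domino tilings,
\emph{Selecta Math.} 29 (2023), Paper 36.

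\bibitem{BL} L.~C. Biedenharn and J.~D. Louck, A new class of symmetric
polynomials defined in terms of tableaux, \emph{Adv. in Appl. Math.} 10 (1989),
396--438.

\bibitem{BO} R.~Brak and A.~Owczarek, A combinatorial interpretation of the free
fermion condition of the six-vertex model, arXiv:cond-mat/9911406.

\bibitem{BBF} B.~Brubaker, D.~Bump and S.~Friedberg, Schur polynomials and the
Yang-Baxter equation, \emph{Comm. Math. Phys.} 308 (2011), 281--301.

\bibitem{BHS} D.~Bump, A.~Hardt and T.~Scrimshaw, Factorial Fock free fermions,
arXiv:2410.06582.

\bibitem{BMN} D.~Bump, P.~J. McNamara and M.~Nakasuji, Factorial Schur functions
and the Yang-Baxter equation, \emph{Comment. Math. Univ. St. Pauli} 63 (2014),
23--45; arXiv:1108.3087.

\bibitem{GV} I.~Gessel and G.~Viennot, Binomial determinants, paths, and hook
length formulae, \emph{Adv. Math.} 58 (1985), 300--321.

\bibitem{GG} I.~Goulden and C.~Greene, A new tableau representation for
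supersymmetric Schur functions, \emph{J. Algebra} 170 (1994), 687--703.

\bibitem{HK07} A.~M. Hamel and R.~C. King, Bijective proofs of shifted tableau
and alternating sign matrix identities, \emph{J. Algebraic Combin.} 25 (2007),
417--458.

\bibitem{HK15} A.~M. Hamel and R.~C. King, Tokuyama's identity for factorial
Schur functions, arXiv:1501.03561.

\bibitem{KO} R.~Kenyon and N.~Ovenhouse, Higher-rank dimer models,
arXiv:2312.03087.

\bibitem{Las} A.~Lascoux, The 6 vertex model and Schubert polynomials,
\emph{SIGMA} 3 (2007), Paper 029.

\bibitem{Lin} B.~Lindstr\"om, On the vector representations of induced matroids,
\emph{Bull. London Math. Soc.} 5 (1973), 85--90.

\bibitem{Mac} I.~G. Macdonald, Schur functions: theme and variations,
\emph{S\'em. Lothar. Combin.} 28 (1992), 5--39.

\bibitem{McN} P.~J. McNamara, Factorial Schur functions via the six vertex
model, arXiv:0910.5288.

\bibitem{Mot} K.~Motegi, Izergin-Korepin analysis on the projected wavefunctions
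of the generalized free-fermion model, arXiv:1704.03575.

\bibitem{Nap} S.~Naprienko, Free fermionic Schur functions, arXiv:2301.12110.

\bibitem{Tok} T.~Tokuyama, A generating function of strict Gelfand patterns and
some formulas on characters of general linear groups, \emph{J. Math. Soc. Japan}
40 (1988), 671--685.

\end{thebibliography}

\end{document}
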